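\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bf}{\bm\phi}
\newcommand{\Ba}{\bm\alpha}
\newcommand{\Be}{\bm e}
\newcommand{\Bu}{\bm u}
\newcommand{\D}{\mathcal D_h}
\newcommand{\E}{\mathcal E_h}
\newcommand{\F}{\mathcal F}
\newcommand{\lcl}{\lambda_{\mathrm{cl}}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{The sharp buckling load of axially compressed cylindrical shells with arbitrary cross-section}
\author{Claude}
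\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the buckling load $\lambda(h)$ of an axially compressed cylindrical shell of thickness $h$, regarded as a three-dimensional hyperelastic body. For convex cross-sections whose curvature vanishes quadratically at finitely many points, Harutyunyan and Rodrigues proved that $C_1h^{8/5}\le\lambda(h)\le C_2h^{3/2}$. We show that $\lambda(h)/h^{3/2}$ has a positive limit, and we identify it. More generally, we find the order of the buckling load and of the Korn constant for every simple closed $C^{1,1}$ cross-section, convex or not. In the convex case $\lambda(h)$ is comparable to $(h/\ell(h))^2$, where $\ell(h)$ is the length of the longest horizontal straight segment that fits inside the wall. We also prove, for every cross-section, that Donnell's shell model gives the buckling load up to a factor $1+o(1)$. This yields the leading constant for positive curvature, for curvature with zeros of finite order, and for cross-sections with flat pieces.
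\end{abstract}

\tableofcontents

\section{Introduction}

According to classical shell theory, a circular cylindrical shell of radius $1$, thickness $h$ and Poisson ratio $\nu$ buckles when the axial compressive strain reaches
\begin{equation}\label{classical}
\lambda(h)=\frac{h}{\sqrt{3(1-\nu^2)}},
\end{equation}
see \cite{Ko,TS}. Real shells fail much earlier, and this has led to a long study of how the critical load responds to changes of shape and loading. Grabovsky and Truskinovsky \cite{GT} developed a theory of buckling that starts from three-dimensional nonlinear elasticity and assumes no shell model. Within it, Grabovsky and Harutyunyan proved \eqref{classical} in \cite{GH3}, and showed in \cite{GH2} that a small twist in the load lowers the order to $h^{5/4}$. A key quantity in the theory is the Korn constant $K(h)$. It has order $h^{3/2}$ for circular cylinders \cite{GH1}, and more generally when one principal curvature is zero and the other never vanishes \cite{GH4,Yao}.

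For oval cross-sections, the engineering literature predicts that \eqref{classical} should be multiplied by the least curvature; see Hutchinson \cite{Hu}, and Tovstik and Smirnov \cite{TS} for asymptotic expansions near the weakest generator. These analyses start from two-dimensional shell equations, and the predicted leading term is zero if the curvature vanishes somewhere. The work closest to ours is that of Harutyunyan and Rodrigues \cite{HR} (see also \cite{Ro}, and \cite{Ha} for elliptic shells with flat points). They proved in three dimensions that $\lambda(h)$ has order $h$ if the curvature is positive. For convex $C^5$ cross-sections whose curvature has finitely many quadratic zeros, they obtained
\begin{equation}\label{old}
C_1h^{8/5}\le\lambda(h)\le C_2h^{3/2},\qquad C_1h^{12/7}\le K(h)\le C_2h^{5/3}.
\end{equation}
We know of no later improvement of these bounds.

We show that both upper bounds in \eqref{old} are sharp. This is a special case of the following results.
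\begin{itemize}
\item[(i)] For every $C^{1,1}$ cross-section, the orders of $\lambda(h)$ and $K(h)$ are given by explicit formulas in terms of the flatness of its arcs. Neither convexity nor any condition on the zeros of the curvature is needed. Table~\ref{tab} lists some cases.
\item[(ii)] For every such cross-section, the ratio of $\lambda(h)$ to the critical load in Donnell's model \cite{Do} tends to $1$.
\item[(iii)] For each line of Table~\ref{tab} we identify the leading constant in $\lambda(h)$. In particular, we prove the least-curvature formula for ovals.
\end{itemize}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
Curvature of the cross-section & $\lambda(h)$ & $K(h)$\\ \hline
Uniformly positive \cite{HR,GH4} & $h$ & $h^{3/2}$\\
Simple zeros (inflection points) & $h^{4/3}$ & $h^{8/5}$\\
Quadratic zeros & $h^{3/2}$ & $h^{5/3}$\\
Zeros of maximal order $\beta>0$ & $h^{(2\beta+2)/(\beta+2)}$ & $h^{(2\beta+6)/(\beta+4)}$\\
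Zero on an arc & $h^2$ & $h^2$\\ \hline
\end{tabular}
\caption{Sharp orders of the buckling load and of the Korn constant.}\label{tab}
\end{table}

Two points in the proof may be of separate interest. The dimension reduction never differentiates the curvature: the term that would require this is split at the frequency $h^{-1/2}$, and the two parts are absorbed in the bending and the stretching energy. The lower bounds for the reduced problem come from a local inequality (Lemma~\ref{local}) that does not use the sign of the curvature.

In Section~2 we recall what we need from the theory of slender structures. Section~3 contains the main results. In Section~\ref{s41} we describe the trivial branch. Sections~\ref{s42} and \ref{s43} carry out the dimension reduction, and Section~\ref{s44} analyzes the reduced problem. The theorems are proved in Sections~\ref{s45} and \ref{s46}.

\section{Buckling of slender structures}

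Let the energy density $\mathcal W\ge0$ be frame indifferent, isotropic and $C^3$ near $\bm I$, with $\mathcal W(\bm I)=0$. Assume that $\bm L_0=\mathcal W_{FF}(\bm I)$ is positive definite on symmetric matrices. Then there are $E>0$ and $\nu\in(-1,1/2)$ such that, for symmetric $\xi$,
\[
\langle \bm L_0\xi,\xi\rangle=E\,Q_3(\xi),\qquad Q_3(\xi)=\frac1{1+\nu}\Big(|\xi|^2+\frac{\nu}{1-2\nu}(\tr\xi)^2\Big).
\]

Consider bodies $\Omega_h$ with spaces $V\subset H^1(\Omega_h;\R^3)$ of admissible variations. A family of Lipschitz equilibria $\bm y(\bm x;h,\lambda)$, $0\le\lambda\le\lambda_0$, is a \emph{linearly elastic trivial branch} if $\bm y(\bm x;h,0)=\bm x$ and there are Lipschitz fields $\Bu^h$ such that, uniformly in $\bm x$ and $h$,
\[
|\nabla\bm y-\bm I-\lambda\nabla\Bu^h|\le C\lambda^2,\qquad|\partial_\lambda\nabla\bm y-\nabla\Bu^h|\le C\lambda .
\]
The \emph{buckling load} is the load at which the second variation first loses positivity:
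\[
\lambda(h)=\inf\Big\{\lambda>0:\ \int_{\Omega_h}\langle\mathcal W_{FF}(\nabla\bm y)\nabla\Bf,\nabla\Bf\rangle<0\ \text{ for some }\Bf\in V\Big\}.
\]
Put $e(\Bf)=\sym\nabla\Bf$ and $\bm\sigma_h=\bm L_0e(\Bu^h)$. The constitutively linearized load and the Korn constant are
\[
\lcl(h)=\inf\frac{\int_{\Omega_h}\langle\bm L_0e(\Bf),e(\Bf)\rangle}{-\int_{\Omega_h}\langle\bm\sigma_h,\nabla\Bf^T\nabla\Bf\rangle},\qquad
K(h)=\inf\frac{\int_{\Omega_h}|e(\Bf)|^2}{\int_{\Omega_h}|\nabla\Bf|^2},
\]
where each infimum is over those $\Bf\in V$ for which the denominator is positive.

\begin{theorem}[{\cite[Theorem 2.6 of the arXiv version]{GH2}}]\label{GH}
For a linearly elastic trivial branch, suppose that $\lcl(h)>0$ for small $h$, and that $K(h)\to0$ and $\lcl(h)^2/K(h)\to0$ as $h\to0$. Then $\lambda(h)/\lcl(h)\to1$.
\end{theorem}

\section{Problem setting and main results}

Let $\Ba$ be a simple closed plane curve of class $C^{1,1}$ and length $p$, parametrized counterclockwise by arc length $\theta\in\T_p=\R/p\mathbb Z$. Let $\Be_\theta=\Ba'$, let $\Be_t$ be the outer normal, and define the curvature $k\in L^\infty(\T_p)$ by $\Be_t'=k\Be_\theta$. Then $\int_0^pk=2\pi$, and $\Ba$ is convex exactly when $k\ge0$. The shell is
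\[
\Omega_h=\{\Ba(\theta)+t\Be_t(\theta)+z\Be_z:\ |t|<h/2,\ \theta\in\T_p,\ 0<z<L\}.
\]
With $J=1+tk$, and with commas denoting partial derivatives, we have in the frame $(\Be_t,\Be_\theta,\Be_z)$
\begin{equation}\label{grad}
\nabla\Bf=\begin{bmatrix}
\phi_{t,t}&(\phi_{t,\theta}-k\phi_\theta)/J&\phi_{t,z}\\
\phi_{\theta,t}&(\phi_{\theta,\theta}+k\phi_t)/J&\phi_{\theta,z}\\
\phi_{z,t}&\phi_{z,\theta}/J&\phi_{z,z}\end{bmatrix}.
\end{equation}
The shell is compressed homogeneously to the height $(1-\lambda)L$. Thus $\lambda$ is a strain, and the stress is $E\lambda$ to leading order. Throughout, $V$ is either of the two spaces used in \cite{HR}:
\begin{align*}
V_h&=\{\Bf\in H^1:\ \Bf=0\text{ at }z=0,L\}&&\text{(clamped ends)},\\
V_h^\theta&=\Big\{\Bf\in H^1:\ \phi_z=0\text{ at }z=0,L,\ \ \int_0^L\phi_\theta\,dz=0\Big\}&&\text{(sliding ends)}.
\end{align*}
Positive constants $c,C$ depend only on $\Ba$, $L$ and $\nu$. We write $X\asymp Y$ if $cY\le X\le CY$ for all small $h$.

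For an interval $I\subset\R$, and for $0<b\le p$, define
\begin{equation}\label{flatness}
a(I)=\min\Big\{\Big(\frac1{|I|}\int_If^2\Big)^{1/2}:\ f''=k\text{ on }I\Big\},\qquad a(b)=\min_{|I|=b}a(I).
\end{equation}
In the small slope approximation, $a(I)$ is the root mean square distance of the arc $\Ba(I)$ from its best fitting line. So $a(b)$ measures the flattest arc of length $b$.

We say that $\Ba$ has \emph{type} $\beta$ if $k$ is continuous, has finitely many zeros $\theta_1,\dots,\theta_n$ with $n\ge1$, and
\[
\lim_{x\to0^\pm}\frac{k(\theta_i+x)}{|x|^{\beta_i}}=c_i^\pm\in\R\setminus\{0\},\qquad\beta_i>0,\qquad\beta=\max_i\beta_i .
\]
The curvature may change sign. The curves for which \eqref{old} was proved have type $2$.

\begin{theorem}\label{main}
For every simple closed $C^{1,1}$ curve $\Ba$,
\begin{equation}\label{law}
\lambda(h)\asymp\min_{0<b\le p}\Big\{a(b)^2+\frac{h\,a(b)+h^2}{b^2}\Big\},\qquad
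K(h)\asymp\min_{0<b\le p}\Big\{h\,a(b)+\frac{h^2}{b^2}\Big\}.
\end{equation}
In particular, the following statements hold.
\begin{itemize}
\item[(i)] Let $\Ba$ be convex, and let $\ell(h)$ be the greatest length of a straight segment contained in $\{\bm x\in\R^2:\dist(\bm x,\Ba)\le h/2\}$. Then $\lambda(h)\asymp h^2/\ell(h)^2$.
\item[(ii)] If $\Ba$ has type $\beta$, then $\lambda(h)\asymp h^{\frac{2\beta+2}{\beta+2}}$ and $K(h)\asymp h^{\frac{2\beta+6}{\beta+4}}$.
\end{itemize}
\end{theorem}

To go beyond orders of magnitude we introduce Donnell's model. For symmetric $2\times2$ matrices let $Q(\xi)=\frac1{1+\nu}\big(|\xi|^2+\frac\nu{1-\nu}(\tr\xi)^2\big)$. For $\Bu=(w,v,u)\in H^2\times H^1\times H^1$ on $\T_p\times(0,L)$ put
\[
M(\Bu)=\begin{bmatrix}v_{,\theta}+kw&\frac12(v_{,z}+u_{,\theta})\\ \frac12(v_{,z}+u_{,\theta})&u_{,z}\end{bmatrix},\qquad
\D(\Bu)=\int\Big(Q(M(\Bu))+\frac{h^2}{12}Q(\nabla^2w)\Big).
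\]
Here $\nabla$ and $\Delta$ are the flat operators in $(\theta,z)$. The end conditions are
\begin{equation}\label{ends}
\begin{aligned}
&w=w_{,z}=v=u=0\ \text{ at }z=0,L&&\text{if }V=V_h,\\
&w_{,z}=u=0\ \text{ at }z=0,L,\qquad\textstyle\int_0^Lw\,dz=\int_0^Lv\,dz=0&&\text{if }V=V_h^\theta .
\end{aligned}
\end{equation}
Let $\lambda_D(h)=\inf\D(\Bu)/\int w_{,z}^2$ under these conditions. Finally, put
\[
\eps=\frac h{\sqrt{12(1-\nu^2)}},\qquad P_m=m^2-\frac{d^2}{d\theta^2},
\]
and for $m\in\frac\pi L\mathbb N$, where $\mathbb N=\{1,2,\dots\}$, define with norms in $L^2(\T_p)$
\[
\F_m(W)=m^4\|P_m^{-1}(kW)\|^2+\eps^2\|P_mW\|^2,\qquad\lambda_m(h)=\inf_{W\in H^2(\T_p)}\frac{\F_m(W)}{m^2\|W\|^2}.
\]

\begin{theorem}\label{reduction}
For every simple closed $C^{1,1}$ curve $\Ba$ one has $\lambda(h)/\lambda_D(h)\to1$ as $h\to0$. Moreover,
\begin{equation}\label{modes}
\inf_m\lambda_m(h)\le\lambda_D(h)\le\inf_m\Big(1+\frac Cm\Big)\lambda_m(h),
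\end{equation}
with equality on the left if $V=V_h^\theta$.
\end{theorem}

The leading constants are expressed through two problems that do not involve $h$. For $q\in L^\infty_{\rm loc}(\R)$ let
\begin{equation}\label{Lambda}
\Lambda(q)=\inf_{\mu>0}\ \inf_Y\ \frac{\mu^2\|P_\mu^{-1}(qY)\|_{L^2(\R)}^2+\mu^{-2}\|P_\mu Y\|_{L^2(\R)}^2}{\|Y\|_{L^2(\R)}^2},
\end{equation}
where $P_\mu=\mu^2-d^2/dx^2$ and $Y\in H^2(\R)$ has compact support. Let $\Gamma(b)$ be the infimum of $\int(\Delta w)^2/\int w_{,z}^2$ over $w\in H^2((0,b)\times(0,L))$ that satisfy $w=w_{,\theta}=0$ at $\theta=0,b$ and the conditions on $w$ in \eqref{ends}. This is the buckling constant of a rectangular plate.

\begin{theorem}\label{constants}
The following statements hold.
\begin{itemize}
\item[(i)] If $\Ba$ is convex, then
\[
\lim_{h\to0}\frac{\lambda(h)}h=\frac{\essinf k}{\sqrt{3(1-\nu^2)}} .
\]
\item[(ii)] If $\Ba$ has type $\beta$, and $q_i(x)=c_i^\pm|x|^\beta$ for $\pm x>0$, then
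\[
\lim_{h\to0}\frac{\lambda(h)}{\eps^{(2\beta+2)/(\beta+2)}}=\min_{i:\ \beta_i=\beta}\Lambda(q_i)>0 .
\]
\item[(iii)] If $\Ba$ contains a straight segment, and the longest one has length $b_0$, then
\[
\lim_{h\to0}\frac{\lambda(h)}{\eps^2}=\Gamma(b_0).
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $k\ge0$ be of class $C^2$, with zeros $\theta_1,\dots,\theta_n$, $n\ge1$, and $k''(\theta_i)>0$. This covers the setting of \cite[Theorem 3.1(ii)]{HR}. Then $K(h)\asymp h^{5/3}$ and
\[
\lim_{h\to0}\frac{\lambda(h)}{h^{3/2}}=\frac{\Lambda(x^2)}{(12(1-\nu^2))^{3/4}}\ \min_i\sqrt{\frac{k''(\theta_i)}2},
\]
where the universal constant satisfies $4\cdot3^{-3/4}\le\Lambda(x^2)\le1+\sqrt6$.
\end{corollary}

\begin{remark}
The limits in parts (i) and (ii) of Theorem~\ref{constants} are the same for both end conditions and do not depend on $L$. We do not have a closed form for $\Lambda(x^2)$. All the results concern a cross-section that stays fixed as $h\to0$.
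\end{remark}

\section{Proof of the main results}

\subsection{The trivial branch and the stress tensor}\label{s41}

As in \cite[Lemma 4.1]{HR}, take $\bm y=\big((1+\gamma(\lambda))x_1,(1+\gamma(\lambda))x_2,(1-\lambda)x_3\big)$. By isotropy, the Piola stress is diagonal and its first two entries are equal. Their derivative in $\gamma$ at $\gamma=\lambda=0$ is positive. The implicit function theorem therefore gives a $C^2$ function $\gamma$ that makes them vanish, with $\gamma(0)=0$ and $\gamma'(0)=\nu$. The lateral boundary is then traction free for any cross-section. So $\bm y$ is a linearly elastic trivial branch, $\bm\sigma_h=-E\Be_z\otimes\Be_z$, and
\begin{equation}\label{lcl}
\lcl(h)=\inf_{\Bf\in V}\frac{\int_{\Omega_h}Q_3(e(\Bf))}{\int_{\Omega_h}|\Bf_{,z}|^2}.
\end{equation}

It is convenient to make all fields $2L$-periodic in $z$. Let $\T^2=\T_p\times\R/2L\mathbb Z$. We call a periodic field $(\phi_t,\phi_\theta,\phi_z)$ or $(w,v,u)$ \emph{admissible} if it satisfies
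\begin{itemize}
\item[(C)] in the clamped case: it vanishes for $L\le z\le2L$;
\item[(S)] in the sliding case: its first two components are even in $z$, the third is odd, and all have zero mean in $z$.
\end{itemize}
Extension by zero, respectively by reflection, identifies the fields satisfying \eqref{ends} with the admissible fields in $H^2\times H^1\times H^1$ on $\T^2$. Likewise, $V_h$ is identified with the admissible $H^1$ fields of class (C).

A field in $V_h^\theta$, reflected as in \cite{HR}, is the sum of a field of class (S) and a field $\Bf^0=\phi^0(t,\theta)\Be_t$. This splitting is orthogonal for the quadratic forms that define $\lcl$ and $K$. Also $\Bf^0_{,z}=0$, and $|\nabla\Bf^0|^2\le2|e(\Bf^0)|^2$ by \eqref{grad}. Hence restriction to class (S) does not change $\lcl$, and it does not change $K$ once the Korn constant of class (S) is shown to be below $1/2$. From now on we work with admissible fields, and $\D$ is integrated over $\T^2$.

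We use the norm $\|f\|^2=h^{-1}\int f^2\,dt\,d\theta\,dz$, which is the $L^2(\T^2)$ norm if $f$ is independent of $t$. We put $\E(\Bf)=h^{-1}\int Q_3(e(\Bf))\,dt\,d\theta\,dz$. Dropping the Jacobian $J$ in this way changes the Rayleigh quotients by a factor $1+O(h)$. The symbols $O(N)$ and $o(N)$ also stand for functions whose norms have that size. All such bounds are uniform in the fields considered.

If $f$ vanishes for $L\le z\le2L$, or has zero mean in $z$, and $f^0$ denotes its mean in $z$, then
\begin{equation}\label{poinc}
\|f\|\le C\|f-f^0\|\le C\|f_{,z}\|.
\end{equation}

Mollification slightly enlarges the support of a field of class (C). We repair this by a \emph{dilation}. If $\Bu$ is supported in $-\sigma\le z\le L+\sigma$ and $\kappa=1+2\sigma/L$, then $(w,v,\kappa u)(\theta,\kappa z-\sigma)$, $0\le z\le L$, extended by zero, is of class (C). The entries of $M$, $\nabla w$ and $\nabla^2w$ are only multiplied by powers of $\kappa$. So $\D$, $\|w_{,z}\|$ and $\|\nabla w\|$ change by factors $1+O(\sigma)$.

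Finally, recall that $Q(\xi')$ is the minimum of $Q_3(\xi)$ over symmetric $\xi$ with tangential $(\theta,z)$ block $\xi'$. The minimum is attained at
\begin{equation}\label{relax}
\xi_{t\theta}=\xi_{tz}=0,\qquad\xi_{tt}=-\frac\nu{1-\nu}\tr\xi'.
\end{equation}

\subsection{Ansatz-free lower bounds}\label{s42}

\begin{lemma}\label{compact}
There is a function $\omega=\omega(h)\ge h^{1/2}$, tending to $0$ with $h$, with the following property. If $\Bu\in H^1(\T^2)$ is admissible and $\|M(\Bu)\|+h\|\nabla w\|\le N$, then
\[
h\|kw\|+h^{1/2}(\|v\|+\|v_{,z}\|)\le\omega N .
\]
If in addition $h\|\nabla^2w\|\le N$, then $h\|kw_{,z}\|\le\omega N$.
\end{lemma}

\begin{proof}
We start with the integration by parts used in \cite[(4.15)]{HR}. Since $(v_{,z},u_{,\theta})=(v_{,\theta},u_{,z})$, we have
$\|v_{,z}\|^2=2(v_{,z},M_{\theta z})-(M_{\theta\theta}-kw,M_{zz})$. With \eqref{poinc}, this gives
\begin{equation}\label{vest}
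\|v\|^2+\|v_{,z}\|^2\le C\|M\|(\|M\|+\|kw\|)
\end{equation}
for every admissible $\Bu\in H^1$. So it suffices to bound $kw$ and $kw_{,z}$.

Take any sequence $h\to0$ and any fields as in the lemma, normalized so that $N=h$. Then $M\to0$ in $L^2$, and $w$ is bounded in $H^1$ by \eqref{poinc}. Along a subsequence, $w\to w_*$ in $L^2$. In the sense of distributions,
\[
(kw)_{,zz}=M_{\theta\theta,zz}-2M_{\theta z,\theta z}+M_{zz,\theta\theta}\to0 .
\]
Hence the periodic function $kw_*$ is independent of $z$, and $kw_*=0$ by \eqref{poinc}. Thus $\|kw\|\to0$. Under the additional hypothesis $w\to w_*$ in $H^1$, so $\|kw_{,z}\|\to0$ as well. Since the sequence was arbitrary, the convergence is uniform.
\end{proof}

\begin{proposition}\label{lower}
Let $\Bf\in H^1$ be admissible and $N^2=\E(\Bf)$. There is an admissible $\Bu\in H^2\times H^1\times H^1$ with $\D(\Bu)\le(1+o(1))N^2$ and
\[
\|\Bf_{,z}\|\le(1+o(1))\|w_{,z}\|+o(h^{-1/2})N,\qquad\|\nabla\Bf\|\le C\|\nabla w\|+o(h^{-1/2})N .
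\]
\end{proposition}

\begin{proof}
\textbf{Step 1: moments across the thickness.} Put
\[
\bar f=\frac1h\int_{-h/2}^{h/2}f\,dt,\qquad\hat f=\frac{12}{h^3}\int_{-h/2}^{h/2}tf\,dt=\int_{-h/2}^{h/2}\frac6{h^3}\Big(\frac{h^2}4-t^2\Big)f_{,t}\,dt .
\]
The last weight has integral $1$ and is bounded by $3/(2h)$.

Following the localization idea of \cite{KV}, cut the shell into cells of full thickness whose other sides have lengths between $h$ and $2h$. Up to a rigid motion, each cell is the image of a box under a map with gradient $\bm I+O(h)$. So Korn's inequality holds on the cells with a uniform constant: on each cell, $\nabla\Bf$ differs in $L^2$ from a constant skew matrix by at most $C$ times the norm of $e(\Bf)$ there. The frame does not depend on $t$, and therefore
\begin{equation}\label{cell}
\nabla\Bf=\overline{\nabla\Bf}+O(N).
\end{equation}

Let $\Bu=(w,v,u)=(\bar\phi_t,\bar\phi_\theta,\bar\phi_z)$ and $\bm\psi=(\psi_1,\psi_2)=(\hat\phi_\theta,\hat\phi_z)$. By \eqref{grad} and \eqref{cell},
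\[
w_{,\theta}-kv=\overline{J(\nabla\Bf)_{t\theta}}=\overline{(\nabla\Bf)_{t\theta}}+O(hN),\qquad w_{,z}=\overline{(\nabla\Bf)_{tz}}.
\]
Moreover, $\hat\phi_j=\overline{(\nabla\Bf)_{jt}}+O(N)=-\overline{(\nabla\Bf)_{tj}}+O(N)$ for each $j\in\{t,\theta,z\}$. Hence
\begin{equation}\label{shear}
\hat\phi_t=O(N),\qquad\psi_1=-w_{,\theta}+kv+O(N),\qquad\psi_2=-w_{,z}+O(N).
\end{equation}

Define the symmetric $2\times2$ field $B$ by
\begin{gather*}
B_{\theta\theta}=Je_{\theta\theta}=\phi_{\theta,\theta}+k\phi_t,\qquad B_{zz}=e_{zz}=\phi_{z,z},\\
2B_{\theta z}=2Je_{\theta z}=\phi_{\theta,z}+\phi_{z,\theta}+tk\phi_{\theta,z}.
\end{gather*}
It differs from the tangential block of $e(\Bf)$ by $O(hN)$. By the minimality of $Q$, and Bessel's inequality for the orthogonal functions $1$ and $t$,
\begin{equation}\label{bessel}
\int_{\T^2}\Big(Q(\bar B)+\frac{h^2}{12}Q(\hat B)\Big)\le(1+Ch)N^2 .
\end{equation}
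Since $\phi_{\theta,z}=v_{,z}+O(N)$ by \eqref{cell}, we also have
\begin{equation}\label{moments}
\bar B=M(\Bu)+O(hN),\qquad\hat B=\sym\nabla\bm\psi+O(N+\|v_{,z}\|),\qquad\hat B_{zz}=\psi_{2,z}.
\end{equation}

\textbf{Step 2: a priori bounds.} By \eqref{bessel}, \eqref{moments} and \eqref{poinc}, we have $\|M\|\le CN$ and $\|\psi_2\|\le CN/h$. Then \eqref{shear} gives $\|w\|\le C\|w_{,z}\|\le CN/h$, and \eqref{vest} gives $\|v\|+\|v_{,z}\|\le Ch^{-1/2}N$. Consequently
\[
h\sym\nabla\bm\psi=h\hat B+O(h^{1/2}N).
\]
On the torus $\|\nabla\bm\psi\|^2\le2\|\sym\nabla\bm\psi\|^2$. Thus $\|\bm\psi\|+\|\nabla\bm\psi\|\le CN/h$, and $\|\nabla w\|\le CN/h$ by \eqref{shear}. Lemma~\ref{compact} now applies. With $\bm s=\bm\psi+\nabla w$, it yields
\begin{equation}\label{small}
\|\bm s\|+\|v\|+\|v_{,z}\|\le C\omega h^{-1/2}N .
\end{equation}
The matrix $\overline{\nabla\Bf}$ has symmetric part $O(N)$. Its entries above the diagonal are $w_{,\theta}-kv+O(hN)$, $w_{,z}$ and $v_{,z}$. So \eqref{cell} and \eqref{small} give the two gradient bounds of the proposition for the present $w$.

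\textbf{Step 3: smoothing.} Let $\eta\ge0$ be a smooth mollifier on $\R^2$, even in each variable and supported in $[-1,1]^2$. Put $\sigma=(\omega h)^{1/2}$ and $\tilde w=w*\eta_\sigma$. The Fourier multiplier of $w\mapsto w-\tilde w$ is bounded by $C\min\{1,\sigma|\xi|,\sigma^2|\xi|^2\}$. Since $\nabla w=\bm s-\bm\psi$, it follows that
\begin{align*}
\|w-\tilde w\|&\le C(\sigma\|\bm s\|+\sigma^2\|\nabla\bm\psi\|)\le C\omega N,\\
\|\nabla(w-\tilde w)\|&\le C(\|\bm s\|+\sigma\|\nabla\bm\psi\|)\le C\omega^{1/2}h^{-1/2}N,\\
h\nabla^2\tilde w&=-h(\sym\nabla\bm\psi)*\eta_\sigma+O(h\|\bm s\|/\sigma)=-h\hat B*\eta_\sigma+O(\omega^{1/2}N).
\end{align*}
The first line shows that $M(\tilde w,v,u)=\bar B+o(N)$. The third line, Jensen's inequality and \eqref{bessel} then give $\D(\tilde w,v,u)\le(1+o(1))N^2$. By the second line, the gradient bounds remain true with $\tilde w$ in place of $w$. In case (S) the field $(\tilde w,v,u)$ is admissible, and in case (C) it becomes so after a dilation.
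\end{proof}

\subsection{The Ansatz}\label{s43}

\begin{proposition}\label{upper}
Let $\Bu\in H^2\times H^1\times H^1$ be admissible and $N^2=\D(\Bu)$. There is an admissible $\Bf\in H^1$ with $\E(\Bf)\le(1+o(1))N^2$ and
\[
\|w_{,z}\|\le(1+o(1))\|\Bf_{,z}\|+o(h^{-1/2})N,\qquad\|\nabla w\|\le C\|\nabla\Bf\|+o(h^{-1/2})N .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: smoothing in $z$.} Mollify $\Bu$ in $z$ alone, with an even nonnegative kernel at the scale $h^{3/4}$. This does not increase $\D$, because $k$ is independent of $z$. It changes $\nabla w$ by at most $Ch^{3/4}\|\nabla^2w\|\le Ch^{-1/4}N$. In case (C), follow it by a dilation. We may therefore assume that $\D(\Bu)\le(1+o(1))N^2$ and, with $M=M(\Bu)$,
\begin{equation}\label{zsmooth}
\|M_{,z}\|+h\|\nabla^2w_{,z}\|\le Ch^{-3/4}N .
\end{equation}
By \eqref{poinc} we have $h\|\nabla w\|\le Ch\|\nabla^2w\|\le CN$, so all of Lemma~\ref{compact} applies.

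\textbf{Step 2: smoothing in $\theta$.} Let $\Pi$ be the projection onto $\theta$-frequencies of modulus at most $n_0=\omega^{1/2}/h$, and note that $n_0\ge h^{-3/4}$. In this proof, $\partial_\theta^{-1}$ denotes the periodic primitive with zero mean. Define $\tilde\Bu$ by
\[
\tilde w=\Pi w,\qquad\tilde v=\Pi v-\partial_\theta^{-1}(1-\Pi)(kw),\qquad\tilde u=\Pi u .
\]
Then $\tilde M=M(\tilde\Bu)$ satisfies $\tilde M_{zz}=\Pi M_{zz}$ and
\[
\tilde M_{\theta\theta}=\Pi M_{\theta\theta}-k(1-\Pi)w,\qquad2\tilde M_{\theta z}=2\Pi M_{\theta z}-\partial_\theta^{-1}(1-\Pi)(kw_{,z}).
\]
The two error terms are bounded by $Cn_0^{-2}\|\nabla^2w\|\le Ch^{1/2}N$ and by $n_0^{-1}\|kw_{,z}\|\le C\omega^{1/2}N$. Thus
\begin{equation}\label{Mtilde}
\tilde M=\Pi M+o(N),\qquad\|\nabla(w-\tilde w)\|\le n_0^{-1}\|\nabla^2w\|\le Ch^{-1/4}N .
\end{equation}
Lemma~\ref{compact}, applied to $\tilde\Bu$, gives $\|\tilde v\|+\|\tilde v_{,z}\|\le C\omega h^{-1/2}N$.

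\textbf{Step 3: the three-dimensional field.} Let $\zeta$ be the projection of $k\tilde v$ onto $\theta$-frequencies of modulus at most $h^{-1/2}$, and let $r=\partial_\theta^{-1}(k\tilde v-\zeta)$. Then
\begin{equation}\label{split}
\|r\|+\|r_{,z}\|+h\|\nabla\zeta\|+h^{1/2}\|\zeta\|\le Ch^{1/2}(\|\tilde v\|+\|\tilde v_{,z}\|)=o(N).
\end{equation}
Put $\rho=-\frac\nu{1-\nu}\big(t\tr\Pi M-\frac{t^2}2\Delta\tilde w\big)$. By \eqref{zsmooth} and the choice of $\Pi$,
\begin{equation}\label{rho}
\|\rho\|+\|\rho_{,\theta}\|+\|\rho_{,z}\|\le Ch(1+n_0+h^{-3/4})N=o(N).
\end{equation}
We use the following modification of the Kirchhoff--Love Ansatz, which is admissible and belongs to $H^1$:
\[
\phi_t=\tilde w+r+\rho,\qquad\phi_\theta=\tilde v-t(\tilde w_{,\theta}-\zeta),\qquad\phi_z=\tilde u-t\tilde w_{,z}.
\]
From \eqref{grad} we compute
\begin{align*}
e_{tt}&=-\tfrac\nu{1-\nu}\tr(\Pi M-t\nabla^2\tilde w),\qquad2Je_{t\theta}=\rho_{,\theta},\qquad2e_{tz}=r_{,z}+\rho_{,z},\\
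Je_{\theta\theta}&=\tilde M_{\theta\theta}-t\tilde w_{,\theta\theta}+t\zeta_{,\theta}+k(r+\rho),\\
2Je_{\theta z}&=2\tilde M_{\theta z}-2t\tilde w_{,\theta z}+t\zeta_{,z}+tk\phi_{\theta,z},\\
e_{zz}&=\tilde M_{zz}-t\tilde w_{,zz}.
\end{align*}
Here $h\|\phi_{\theta,z}\|\le h\|\tilde v_{,z}\|+h^2\|\nabla^2\tilde w\|+h^2\|\zeta_{,z}\|=o(N)$. By \eqref{Mtilde}--\eqref{rho}, the strain $e(\Bf)$ is, up to $o(N)$, the optimal extension \eqref{relax} of $\Pi M-t\nabla^2\tilde w$. Therefore
\[
\E(\Bf)\le\int_{\T^2}\Big(Q(\Pi M)+\frac{h^2}{12}Q(\Pi\nabla^2w)\Big)+o(N^2)\le(1+o(1))N^2 .
\]
The gradient bounds follow from $\phi_{t,z}=\tilde w_{,z}+o(N)$, $\phi_{\theta,t}=-\tilde w_{,\theta}+\zeta$, \eqref{Mtilde} and \eqref{split}.
\end{proof}

\subsection{The reduced problem}\label{s44}

\begin{lemma}\label{fourier}
If $\Bu$ is admissible and $w=\sum_{m\in\frac\pi L\mathbb Z}w_m(\theta)e^{imz}$, then
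\begin{equation}\label{parseval}
\D(\Bu)\ge2L\sum_{m\ne0}m^2\lambda_{|m|}\|w_m\|_{L^2(\T_p)}^2 .
\end{equation}
Conversely, for $m\in\frac\pi L\mathbb N$ and $W\in H^2(\T_p)$ there is an admissible $\Bu$ with $w=W(\theta)g(z)$ such that
\[
\D(\Bu)\le\Big(1+\frac Cm\Big)L\F_m(W),\qquad\int_0^{2L}g^2\ge c,\qquad\int_0^{2L}g'^2\ge\frac{Lm^2}{1+C/m}.
\]
In case (S) the terms $C/m$ can be omitted. In particular, \eqref{modes} holds, with equality on the left in case (S).
\end{lemma}

\begin{proof}
On the torus, $\frac{h^2}{12}\int Q(\nabla^2w)=\eps^2\|\Delta w\|^2$. Consider a wave vector $\xi=(n,m)\ne0$. The matrices $\sym(\xi\otimes\bm c)$ are exactly the symmetric matrices whose diagonal entry in the direction $\xi^\perp$ vanishes. So, by varying $(v,u)$, we can give the Fourier coefficient of $M$ any value, subject to one constraint: that entry equals $m^2/(m^2+n^2)$ times the coefficient of $kw$. The minimum of $Q$ over matrices with one prescribed diagonal entry is the squared modulus of that entry. By Plancherel's theorem, $\D(\Bu)\ge2L\sum_{m\neq0}\F_{|m|}(w_m)$, which gives \eqref{parseval}.

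For $w=W\cos mz$ the optimal $(v,u)$ lies in $H^1$ and is unique up to constants. By symmetry, we may take
\begin{equation}\label{separated}
\Bu=\big(W(\theta)g(z),\ v_0(\theta)g(z),\ u_0(\theta)g'(z)\big)
\end{equation}
with $g=\cos mz$, and then $\D(\Bu)=L\F_m(W)$. This settles case (S).

In case (C) keep $W,v_0,u_0$ and change $g$. The $\theta\theta$, $\theta z$ and $zz$ entries of $M$ and of $\nabla^2w$ are functions of $\theta$ times $g$, $g'$ and $g''$, respectively. Since $\int gg''=-\int g'^2$, we have $\D(\Bu)=\sum_{j=0}^2D_j\int(g^{(j)})^2$ with coefficients $D_j$ independent of $g$. The case $g=\cos mz$ and the coercivity of $Q$ show that $m^{2j}|D_j|\le C\F_m(W)$. Fix $\chi\in C_c^\infty(0,L)$ with $\int\chi^2=2L$, and take $g=\chi\cos mz$. Then $\int(g^{(j)})^2=Lm^{2j}(1+O(1/m))$ for $j=0,1,2$, and these integrals are positive for every $m$. The claim follows.
\end{proof}

\begin{lemma}\label{flat}
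The function $a(b)$ is continuous, $a(p)>0$, and $a(b/j)\le a(b)$ for $j\in\mathbb N$. If $k$ does not change sign on an interval $I_1\subset I$, and $I_2$ is the middle half of $I_1$, then
\begin{equation}\label{abounds}
c\,\frac{|I_1|^{3/2}}{|I|^{1/2}}\int_{I_2}|k|\le a(I)\le|I|\int_I|k| .
\end{equation}
The upper bound holds for every $I$. In particular $a(b)\le Cb^2$.
\end{lemma}

\begin{proof}
The minimizer $f$ in \eqref{flatness} is a fixed second primitive of $k$, minus its $L^2(I)$ projection onto affine functions. Hence $a(I)$ is continuous in the endpoints of $I$, and it vanishes only if $k=0$ on $I$. If $I$ is cut into $j$ equal pieces, the mean of $f^2$ over one of them is at most its mean over $I$. This gives $a(b/j)\le a(b)$.

For the upper bound in \eqref{abounds}, use the second primitive that vanishes with its derivative at an endpoint. For the lower bound take $\chi\in C_c^\infty(I_1)$ with $\chi\ge0$, $\chi=1$ on $I_2$ and $|\chi''|\le C|I_1|^{-2}$. Then $\int_{I_2}|k|\le|\int f\chi''|\le C|I|^{1/2}a(I)|I_1|^{-3/2}$.
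\end{proof}

Fix an interval $I$ of length $b$, let $f$ be the minimizer in \eqref{flatness}, and write $\|\cdot\|_I$ for the $L^2(I)$ norm. Then $f$ is orthogonal to affine functions and $\|f\|_I=b^{1/2}a(I)$. Let $\mathcal I$ denote integration from the left endpoint of $I$. For $W\in H^2(I)$ put
\[
\mathcal TW=fW-2\mathcal I(fW')+\mathcal I^2(fW'').
\]
Then $(\mathcal TW)''=kW$ and $\mathcal T1=f$. No derivative of $f$ occurs in $\mathcal T$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{T}
\|\mathcal TW\|_I\le Ca(I)\,b^{1/2}\big(\|W\|_\infty+b\|W'\|_\infty+b^{3/2}\|W''\|_I\big).
\end{equation}

\begin{lemma}\label{local}
If $a(I)>0$ and $m^2G-G''=kW$ on $I$, then
\[
\|W\|_I\le C\Big(\frac{1+m^2b^2}{a(I)}\|G\|_I+b\|W'\|_I+b^2\|W''\|_I\Big).
\]
\end{lemma}

\begin{proof}
The function $\mathcal TW-(m^2\mathcal I^2G-G)$ is affine, hence orthogonal to $f$. So
\[
\Big|\int_If\,\mathcal TW\Big|\le(1+m^2b^2)\|G\|_I\|f\|_I .
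\]
Let $W_I$ be the mean of $W$ and $S=b\|W'\|_I+b^2\|W''\|_I$. We have $\|W-W_I\|_\infty+b\|W'\|_\infty\le Cb^{-1/2}S$. Thus $\mathcal TW=W_If+\mathcal T(W-W_I)$, where the last term has norm at most $Ca(I)S$ by \eqref{T}. It follows that
\[
|W_I|\,b^{1/2}a(I)\le(1+m^2b^2)\|G\|_I+Ca(I)S .
\]
Divide by $a(I)$ and use $\|W-W_I\|_I\le CS$.
\end{proof}

\begin{proposition}\label{permode}
Uniformly in $m\in\frac\pi L\mathbb N$,
\begin{equation}\label{lm}
\lambda_m(h)\asymp h^2m^2+\min_{0<b\le p}\Big\{m^2a(b)^2+\frac{h^2}{m^2b^4}\Big\}.
\end{equation}
Moreover, for every $b\in(0,p]$ there is $W\ne0$, supported in an interval of length $b$, with
\begin{equation}\label{test}
\F_m(W)\le C\big(m^4a(b)^2+h^2m^4+h^2b^{-4}\big)\|W\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Norms in this proof are in $L^2(\T_p)$.

\textbf{Upper bound.} Let $I=(\theta_0,\theta_0+b)$ satisfy $a(I)=a(b)$. Fix, once and for all, a three-dimensional subspace of $C_c^\infty(0,1)$. It contains some $Y\ne0$ for which $W(\theta)=Y((\theta-\theta_0)/b)$ satisfies
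\[
\int_IkW\,d\theta=\int_I\theta\,kW\,d\theta=0 .
\]
The function $\mathcal TW$ vanishes near the left end of $I$. Its second derivative is $kW$, so by the two conditions it also vanishes near the right end. Extend it by zero to $\T_p$. All norms on the subspace are equivalent, and \eqref{T} gives
\[
\|P_m^{-1}(kW)\|=\|P_m^{-1}(\mathcal TW)''\|\le\|\mathcal TW\|\le Ca(b)\|W\| .
\]
Also $\|P_mW\|\le C(m^2+b^{-2})\|W\|$. This proves \eqref{test} and the upper bound in \eqref{lm}.

\textbf{Lower bound.} Clearly $\lambda_m\ge\eps^2m^2$. By Lemma~\ref{flat}, for $h$ below a threshold independent of $m$ there is $b\in(0,p]$ with $m^2b^2a(b)=h$. For this $b$ the two terms in the braces in \eqref{lm} are equal. So it suffices to show that $\lambda_m\ge ch^2/(m^2b^4)$.

If $mb\ge1$, this follows from $\lambda_m\ge\eps^2m^2$. If $mb<1$, apply Lemma~\ref{local} with $G=P_m^{-1}(kW)$ on intervals of length $b$ that cover $\T_p$ at most twice. Squaring and summing, we get
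\[
\|W\|\le C\Big(\frac{m^2b^2}h\|G\|+b\|W'\|+b^2\|W''\|\Big).
\]
The middle term is absorbed by means of $\|W'\|^2\le\|W\|\|W''\|$. As $\|W''\|\le\|P_mW\|$, we obtain $\|W\|^2\le Cb^4h^{-2}\F_m(W)$, as required.
\end{proof}

\subsection{The buckling load}\label{s45}

\begin{proof}[Proof of Theorem~\ref{reduction} and of \eqref{law}]
\textbf{Step 1: the reduced load.} For $X,Y>0$, the minimum of $X^2m^2+Y^2m^{-2}$ over $m\in\frac\pi L\mathbb N$ is comparable to $X^2+XY$. Take $X=h+a(b)$ and $Y=h/b^2$. Lemma~\ref{fourier} and Proposition~\ref{permode} give
\begin{equation}\label{lD}
\lambda_D(h)\asymp\min_{0<b\le p}\Big\{a(b)^2+\frac{ha(b)+h^2}{b^2}\Big\}.
\end{equation}
The choice $b=h^{1/2}$ shows that $\lambda_D\le Ch$.

\textbf{Step 2: the reduced Korn constant.} Let $K_D=\inf\D(\Bu)/\|\nabla w\|^2$ over admissible fields, and let
\[
A=\min_{0<b\le p}\{a(b)+h/b^2\}.
\]
We claim that $K_D\asymp hA$. By \eqref{lm}, $m^2\lambda_m\ge cA^2$ for all $m$. Hence $\D(\Bu)\ge cA^2\|w\|^2$ by \eqref{parseval} and \eqref{poinc}. Also $\D(\Bu)\ge\eps^2\|\Delta w\|^2$. Since $\|\nabla w\|^2\le\|w\|\|\Delta w\|$, we get $K_D\ge chA$.

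For the converse, let $b_1$ attain the minimum $A$. Let $j\in\mathbb N$ be least with $hj^2/b_1^2\ge A$, and put $b=b_1/j$. Then $A\le h/b^2\le4A$ and $a(b)\le a(b_1)\le A$. For $m=\pi/L$, the function in \eqref{test} satisfies
\[
\F_m(W)\le CA^2\|W\|^2,\qquad\|W'\|^2\ge b^{-2}\|W\|^2\ge\frac Ah\|W\|^2 .
\]
Lemma~\ref{fourier} now gives $K_D\le ChA$.

\textbf{Step 3: back to three dimensions.} By \eqref{lcl} and Propositions~\ref{lower} and \ref{upper},
\[
\lcl^{-1/2}\le(1+o(1))\lambda_D^{-1/2}+o(h^{-1/2}),\qquad\lambda_D^{-1/2}\le(1+o(1))\lcl^{-1/2}+o(h^{-1/2}).
\]
As $\lambda_D\le Ch$, the error terms are $o(\lambda_D^{-1/2})$. Hence $\lcl/\lambda_D\to1$. Since $K_D\le\lambda_D\le Ch$, the same argument gives $K\asymp K_D\asymp hA$. This is the second formula in \eqref{law}, and in particular $K\to0$.

Using the minimizer $b_1$ in \eqref{lD}, we see that $\lambda_D\le CA^2$. Therefore
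\[
\frac{\lcl^2}K\le\frac{C\lambda_D^2}{h\lambda_D^{1/2}}\le Ch^{1/2}\to0 .
\]
Theorem~\ref{GH} applies and yields $\lambda(h)/\lambda_D(h)\to1$. Together with \eqref{lD} and Lemma~\ref{fourier}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Let $b_*$ be the greatest length $b\le p$ of an interval $I$ with $b\int_Ik\le h$. Since $k$ is bounded, $b_*\ge ch^{1/2}$.

We first show that $\lambda(h)\asymp h^2/b_*^2$. By \eqref{abounds} we have $a(b_*)\le h$, so \eqref{law} gives the upper bound. For $b<8b_*$, the term $h^2/b^2$ in \eqref{law} is at least $ch^2/b_*^2$. If $|I|=b\ge8b_*$, the middle half of $I$ contains at least $b/(8b_*)$ disjoint intervals of length $2b_*$. On each of them $\int k>h/(2b_*)$. By \eqref{abounds} we get $a(I)\ge chb^2/b_*^2$, and so $ha(b)/b^2\ge ch^2/b_*^2$.

It remains to show that $\ell=\ell(h)\asymp b_*$. If $I=(\theta_0,\theta_0+b_*)$ attains $b_*$, then for $0\le\tau\le b_*/2$
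\[
|\Ba(\theta_0+\tau)-\Ba(\theta_0)-\tau\Ba'(\theta_0)|\le\tau\int_Ik\le h/2 .
\]
Thus $\ell\ge b_*/2\ge ch^{1/2}$.

Conversely, write a longest segment, with unit direction $\bm d$, as $\Ba(\theta(\tau))+t(\tau)\Be_t(\theta(\tau))$, $0\le\tau\le\ell$. The signed distance to a convex curve is a convex function. So $t(\tau)$ is convex, and $|t|\le h/2$. On $[\ell/4,3\ell/4]$ this forces $|\bm d\cdot\Be_t|=|t'|\le4h/\ell$, which tends to $0$. There $J\theta'=\bm d\cdot\Be_\theta$ stays close to $1$ or stays close to $-1$. Hence $\theta(\tau)$ sweeps an interval of length at least $\ell/4$, on which $\Be_t$ stays within an angle $Ch/\ell$ of a fixed direction. On this interval $\int k\le Ch/\ell$. As $k\ge0$, a subinterval of length $b=c\ell$, with $c$ small, satisfies $b\int k\le h$. Thus $b_*\ge c\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
We have $|k(\theta)|\ge c\min_i\dist(\theta,\theta_i)^{\beta_i}$. Every interval $I$ of length $b\le p$ contains an interval $I_1$ of length at least $cb$ whose distance from all the zeros is at least $cb$. By \eqref{abounds},
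\begin{equation}\label{atype}
a(I)\ge cb^2\min_i\dist(I_1,\theta_i)^{\beta_i}\ge cb^{\beta+2}.
\end{equation}
Intervals centered at a zero of order $\beta$ show that $a(b)\le Cb^{\beta+2}$. Insert $a(b)\asymp b^{\beta+2}$ in \eqref{law}. Up to constants, the two minima are attained at $b=h^{1/(\beta+2)}$ and $b=h^{1/(\beta+4)}$, respectively.
\end{proof}

\subsection{The leading constants}\label{s46}

By Theorem~\ref{reduction}, we may replace $\lambda(h)$ by $\lambda_D(h)$. Given $\theta_0$ and a length $d>0$, put
\[
Y(x)=W(\theta_0+dx),\qquad\mu=md,\qquad q_h(x)=\frac{d^2}\eps k(\theta_0+dx).
\]
With norms and inverses taken on the circle of length $p/d$, we have
\begin{equation}\label{rescale}
\frac{d^2}{\eps^2}\cdot\frac{\F_m(W)}{m^2\|W\|_{L^2(\T_p)}^2}=\frac{\mu^2\|P_\mu^{-1}(q_hY)\|^2+\mu^{-2}\|P_\mu Y\|^2}{\|Y\|^2}.
\end{equation}

\begin{lemma}\label{blowup}
If $d=d(h)\to0$ and $q_h\to q$ in $L^2_{\rm loc}(\R)$, then $\limsup_{h\to0}d^2\eps^{-2}\lambda_D(h)\le\Lambda(q)$.
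\end{lemma}

\begin{proof}
Fix $\mu_0>0$ and a compactly supported $Y\in H^2(\R)$. Choose $m\in\frac\pi L\mathbb N$ with $\mu=md\to\mu_0$. Then $q_hY\to qY$ in $L^2$, with supports in a fixed interval. On the circle, $P_\mu^{-1}(q_hY)$ is the periodization of the convolution of $q_hY$ with $e^{-\mu|x|}/(2\mu)$. This convolution decays exponentially, uniformly in $h$. So the right side of \eqref{rescale} tends to the quotient in \eqref{Lambda} at $(\mu_0,Y)$. Since $m\to\infty$, \eqref{modes} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{constants}]
\textbf{Part (i).} For all $m$ and $W$,
\[
\F_m(W)\ge2\eps m^2\|P_m^{-1}(kW)\|\,\|P_mW\|\ge2\eps m^2\int_{\T_p}kW^2 .
\]
Thus $\lambda_D\ge2\eps\essinf k$. Conversely, let $\theta_0$ be a Lebesgue point of $k$, and take $d=\eps^{1/2}$. Since $k$ is bounded, $q_h$ tends in $L^2_{\rm loc}$ to the constant $k(\theta_0)$. Testing \eqref{Lambda} with $Y(x/R)$ and letting $R\to\infty$, we find
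\[
\Lambda(k(\theta_0))\le\inf_{\mu>0}\big(k(\theta_0)^2\mu^{-2}+\mu^2\big)=2k(\theta_0).
\]
Apply Lemma~\ref{blowup} and take the infimum over $\theta_0$. It remains to note that $2\eps=h/\sqrt{3(1-\nu^2)}$.

\medskip\noindent
\textbf{Part (ii).} Take $d=\eps^{1/(\beta+2)}$, so that $\eps^2/d^2=\eps^{(2\beta+2)/(\beta+2)}$. Call $\theta_i$ \emph{maximal} if $\beta_i=\beta$. If $\theta_0$ is a maximal zero $\theta_i$, then $q_h\to q_i$ locally uniformly. Lemma~\ref{blowup} gives the upper bound. Combined with Theorem~\ref{main}(ii), it also shows that $\Lambda(q_i)>0$.

For the lower bound, take any sequence $h\to0$, and choose $m$ and $W$ whose quotient is $(1+o(1))\inf_m\lambda_m$. Rescale with $\theta_0=0$, normalize so that $\|Y\|=1$, and put $Z=P_\mu^{-1}(q_hY)$. Then
\begin{equation}\label{bounded}
\mu^2\|Z\|^2+\mu^{-2}\|P_\mu Y\|^2\le(1+o(1))\,d^2\eps^{-2}\lambda_D\le C .
\end{equation}
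In particular $\mu\le C$. By \eqref{lm} and \eqref{atype},
\[
C\ge d^2\eps^{-2}\lambda_m\ge c\inf_{\tau>0}\big(\mu^2\tau^{2\beta+4}+\mu^{-2}\tau^{-4}\big)\ge c\mu^{-2\beta/(\beta+4)} .
\]
So $\mu\ge c$. Hence $Z$ is bounded in $L^2$ and $Y$ is bounded in $H^2$.

Next we show that $Y$ concentrates at the maximal zeros. Fix $R\ge1$ and put $\delta=R^{-\beta/3}$. Let $I$ have length $\delta d$ and distance at least $Rd$ from the maximal zeros. For the other zeros, $(c\delta d)^{\beta_i}\ge(Rd)^\beta$ once $h$ is small. So the first inequality in \eqref{atype} gives
\[
a(I)\ge c(\delta d)^2(Rd)^\beta=c\eps/\delta .
\]
The function $G=P_m^{-1}(kW)$ satisfies $G(dx)=\eps Z(x)$. Lemma~\ref{local} therefore gives, on the rescaled interval $I'=I/d$,
\[
\|Y\|_{I'}\le C\delta\big(\|Z\|_{I'}+\|Y'\|_{I'}+\|Y''\|_{I'}\big).
\]
Square and sum over a covering with bounded overlap. For small $h$, the norm of $Y$ outside the $2R$-neighborhoods of the points $\theta_i/d$, with $\theta_i$ maximal, is then at most $CR^{-\beta/3}$.

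Pass to a subsequence along which $\mu\to\mu_0>0$ and, for each maximal zero,
\[
Y(\cdot+\theta_i/d)\rightharpoonup Y_i\ \text{ in }H^2_{\rm loc},\qquad Z(\cdot+\theta_i/d)\rightharpoonup Z_i\ \text{ in }L^2_{\rm loc}.
\]
Then $Y_i\in H^2(\R)$, $Z_i\in L^2(\R)$ and $P_{\mu_0}Z_i=q_iY_i$. The concentration just proved gives $\sum_i\|Y_i\|^2=1$. By lower semicontinuity in \eqref{bounded},
\begin{equation}\label{lsc}
\liminf d^2\eps^{-2}\lambda_D\ge\sum_i\big(\mu_0^2\|Z_i\|^2+\mu_0^{-2}\|P_{\mu_0}Y_i\|^2\big).
\end{equation}
Let $\chi_R(x)=\chi(x/R)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. As $R\to\infty$, we have $\chi_RY_i\to Y_i$ in $H^2$ and
\begin{equation}\label{cutoff}
P_{\mu_0}^{-1}(q_i\chi_RY_i)=\chi_RZ_i+P_{\mu_0}^{-1}\big(2(\chi_R'Z_i)'-\chi_R''Z_i\big)\to Z_i\quad\text{in }L^2 .
\end{equation}
Thus the $i$th term in \eqref{lsc} is at least $\Lambda(q_i)\|Y_i\|^2$. This proves the lower bound.

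\medskip\noindent
\textbf{Part (iii).} Take $v=u=0$, and let $w$ be supported over a longest segment. This gives $\lambda_D\le\eps^2\Gamma(b_0)$.

Conversely, take almost optimal fields with $\|w_{,z}\|=1$, along any sequence $h\to0$. Then $\|M\|\le Ch$ and $w$ is bounded in $H^2(\T^2)$. Along a subsequence, $w\rightharpoonup w_*$ in $H^2$, with
\[
\|w_{*,z}\|=1,\qquad\liminf\eps^{-2}\lambda_D\ge\|\Delta w_*\|^2 .
\]
By Lemma~\ref{compact}, $kw_*=0$. Since $w_*$ is continuous, it vanishes whenever $\theta$ lies in the essential support $\Sigma$ of $k$. The set $\Sigma$ has no isolated points, and $w_*(\cdot,z)\in C^1$ for almost every $z$. So $w_{*,\theta}$ also vanishes on $\Sigma$ for almost every $z$.

The components of $\T_p\setminus\Sigma$ are straight segments of lengths $b\le b_0$. Over each of them $w_*$ is a competitor for $\Gamma(b)$, and $\Gamma(b)\ge\Gamma(b_0)$ by extension by zero. Summing over the components, we get $\|\Delta w_*\|^2\ge\Gamma(b_0)\|w_{*,z}\|^2=\Gamma(b_0)$.
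\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The curve has type $2$, with $q_i=\frac12k''(\theta_i)x^2$. Rescaling $x$ and $\mu$ in \eqref{Lambda} shows that $\Lambda(\kappa x^2)=\kappa^{1/2}\Lambda(x^2)$ for $\kappa>0$. So only the bounds on $\Lambda(x^2)$ remain to be proved.

Let $\|Y\|=1$, and denote the two terms in the numerator of \eqref{Lambda} by $X_1$ and $X_2$. Then
\[
X_2=\mu^2+2\|Y'\|^2+\mu^{-2}\|Y''\|^2\ge4\|Y'\|^2,\qquad X_1X_2\ge\|xY\|^4 .
\]
Heisenberg's inequality $4\|xY\|^2\|Y'\|^2\ge1$ gives $X_1\ge X_2^{-3}$. Hence $X_1+X_2\ge4\cdot3^{-3/4}$.

For the upper bound take $Y=\pi^{-1/4}e^{-x^2/2}$, which is allowed by the cut-off argument \eqref{cutoff}. Since $X_1\le\mu^{-2}\|x^2Y\|^2$, we get $X_1+X_2\le\mu^2+1+\frac32\mu^{-2}$. The minimum over $\mu$ is $1+\sqrt6$.
\end{proof}

\end{document}
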